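\documentclass[11pt,oneside]{amsart}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\M}{\mathfrak M}
\newcommand{\E}{\mathcal E}
\newcommand{\bA}{\mathbf A}
\newcommand{\Est}{\mathcal E_\alpha(\mathbf A,\mathbf 1)}
\newcommand{\Ewk}{\dot{\mathcal E}^\circ_\alpha(\mathbf A,\mathbf 1)}

\begin{document}

\title[A short proof of the Fuglede--Zorii theorem]{A short proof of the Fuglede--Zorii theorem on generalized condensers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a condenser $\mathbf A=(A_1,D^c)$ in $\mathbb R^n$, $n\geqslant3$, where $A_1$ is relatively closed in a domain $D$ whose complement is not $\alpha$-thin at infinity, $0<\alpha\leqslant2$. Fuglede and Zorii proved that three properties are equivalent: the minimum weak $\alpha$-Riesz energy problem for $\mathbf A$ is solvable, $\mathbf A$ has a bounded $c_\alpha$-absolutely continuous condenser measure, and $A_1$ has finite $\alpha$-Green capacity. Their proof rests on the potential theory of the $\alpha$-Green kernel, above all on its perfectness. We prove the whole theorem, including its representation formulae and convergence assertions, without that theory. Beyond the basic properties of Riesz potentials and balayage, we use the point of least norm in a convex subset of $L^2$ and a single estimate, which shows that a minimizing sequence is tight.
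\end{abstract}
\maketitle

\section{Introduction}

Fix $n\geqslant3$, $\alpha\in(0,2]$, a domain $D\subset\Rn$ and a relatively closed set $A_1\subset D$. The plates of the generalized condenser $\bA=(A_1,D^c)$ may touch. A positive measure $\nu$ on $A_1$ can therefore have finite energy for the $\alpha$-Green kernel $g$ of $D$ while the $\alpha$-Riesz energy of $\nu-\nu'$ is undefined, $\nu'$ being the balayage of $\nu$ onto $D^c$ \cite{DFHSZ}. This led Fuglede and Zorii \cite{FZ2} to introduce the weak $\alpha$-Riesz energy. Their main theorem \cite[Theorem~6.12]{FZ2} concerns the case where $D^c$ is not $\alpha$-thin at infinity.\footnote{We use the numbering of the arXiv version of \cite{FZ2}. In the journal version this is Theorem~6.1.} It states that the minimum weak energy problem for $\bA$ is solvable exactly when $c_g(A_1)<\infty$, and it identifies the solution, up to a factor, with the condenser measure. Such measures had been studied in other settings in \cite{BD,Ki,Berg}, among other works.

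The proof in \cite{FZ2} draws on four theorems about $g$: the complete maximum principle, the energy principle, perfectness, and the existence of equilibrium measures \cite[Theorems~4.6, 4.9, 4.11, 4.12]{FZ1}. It also uses the general theory of perfect kernels \cite{F} and three comparison lemmas from \cite{DFHSZ}. The later extensions to external fields and constraints \cite{FZ3,Z1} depend on the perfectness of $g$ as well, and we know of no earlier proof that avoids it.

Theorem~\ref{main} below is the theorem of Fuglede and Zorii in its full form, and we prove it with none of these tools. No result on Green potentials is quoted. The potential theory we need concerns the Riesz kernel alone and is listed in Sections~\ref{prel} and~\ref{bal}. Most of it is already required in order to define $g$ and $\nu'$.

The argument has two main steps. First, the identity between the Green energy of $\nu$ and the weak energy of $\nu-\nu'$ \cite[Theorem~5.1]{FZ2} follows from Fatou's lemma (Theorem~\ref{iso}). This places the problem in $L^2$, where every minimizing sequence converges to the same function $f$. Second, we must exclude a loss of mass at $\partial D$ or at infinity. The variational inequality for $f$ bounds the mass of a measure on $A_1$ by its inner product with $f$, while $f$ is almost orthogonal to all measures lying outside a large compact subset of $D$. Together these facts give tightness (Lemma~\ref{exist}), and from there one can argue as for a compact plate. The companion theorem for separated plates \cite[Theorem~6.13]{FZ2} then follows quickly (Theorem~\ref{sep}).

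Several ingredients are borrowed. Truncation to compact sets, the comparison of capacities by orthogonal projection, and the form $\lambda-\lambda'$ of the solution are as in \cite{FZ2}. Lemma~\ref{nested} is Cartan's argument for monotone families of projections \cite{Ca1,Ca2}. To our recollection, sweeping onto the complements of an exhaustion also underlies the proof of perfectness in \cite{FZ1}. The determination of the potential of the minimizer is the classical argument of Gauss and Frostman. It is also known that for a perfect kernel finite capacity prevents the escape of mass (see e.g.\ \cite[Section~3.1]{Z2}). Our contribution is to obtain the energy identity and tightness directly, so that the theory of $g$ need not be developed first.

\section{Preliminaries}\label{prel}

Write $\kappa_\beta(x,y):=|x-y|^{\beta-n}$ and $\kappa:=\kappa_\alpha$, and let $m$ be Lebesgue measure. Let $\M$ be the space of signed Radon measures $\mu$ on $\Rn$ with $\int(1+|y|)^{\alpha-n}\,d|\mu|(y)<\infty$. Potentials and energies are denoted by
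\[\kappa_\beta\mu:=\int\kappa_\beta(\cdot,y)\,d\mu(y),\qquad E_\alpha(\mu,\nu):=\int\kappa\mu\,d\nu,\qquad E_\alpha(\mu):=E_\alpha(\mu,\mu),\]
and $\E_\alpha:=\{\mu\in\M:E_\alpha(|\mu|)<\infty\}$. For a Borel set $B$, the measures in $\M$ and $\E_\alpha$ that are concentrated on $B$ form the classes $\M(B)$ and $\E_\alpha(B)$. A superscript $+$ selects the positive measures, and $\E^+_\alpha(B,1)$ consists of the probability measures in $\E_\alpha(B)$.

The capacity $c_\alpha(B)$ is the reciprocal of the infimum of $E_\alpha$ over $\E^+_\alpha(B,1)$. Thus $c_\alpha(B)=0$ if and only if $B$ is null for every measure in $\E^+_\alpha$. A property holds \emph{nearly everywhere} (n.e.) if it holds off such a set, and $\mu$ is \emph{$c_\alpha$-absolutely continuous} if $|\mu|$ vanishes on all such sets. For $\mu\in\M$, the potential $\kappa|\mu|$ is finite n.e., and $\kappa_{\alpha/2}|\mu|$ is locally $m$-integrable.

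We use the following classical facts from \cite[Chapter~I]{L}.
\begin{itemize}
\item[(R1)] \emph{Composition and uniqueness} \cite[Section~I.1 and Theorem~1.12]{L}. There is a constant $a>0$ with $a^2\int\kappa_{\alpha/2}(x,z)\kappa_{\alpha/2}(z,y)\,dm(z)=\kappa(x,y)$. If $\mu\in\M$ and $\kappa_{\alpha/2}\mu=0$ $m$-a.e., then $\mu=0$.
\item[(R2)] \emph{The Cartan--Deny theorem} (\cite{Ca1,De}, \cite[Theorems~1.15, 1.18]{L}). The form $E_\alpha(\cdot,\cdot)$ is an inner product on $\E_\alpha$. For every closed $F\subset\Rn$, the cone $\E^+_\alpha(F)$ is complete in the corresponding norm $\|\cdot\|_\alpha$.
\item[(R3)] \emph{The complete maximum principle} \cite[Theorems~1.27, 1.29]{L}. Let $\mu\in\E^+_\alpha$, $\nu\in\M^+$ and $c\in[0,\infty)$. If $\kappa\mu\leqslant\kappa\nu+c$ holds $\mu$-a.e., then it holds on all of $\Rn$.
\end{itemize}

\section{Riesz balayage and the Green kernel}\label{bal}

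Let $D$ be a domain with $c_\alpha(D^c)>0$. For a closed set $F\ne\Rn$ of positive capacity and $\mu\in\M^+$, let $\mu^F\in\M^+(F)$ be the $\alpha$-Riesz balayage of $\mu$ onto $F$, and put $\mu':=\mu^{D^c}$. We recall its standard properties.
\begin{itemize}
\item[(B1)] We have $\kappa\mu^F\leqslant\kappa\mu$ on $\Rn$, with equality n.e.\ on $F$. Moreover, $\mu^F(\Rn)\leqslant\mu(\Rn)$, and $E_\alpha(\mu^F,\nu)=E_\alpha(\mu,\nu^F)$ for all $\nu\in\M^+$ \cite[Theorems~3.6, 3.8, 3.11]{FZ1}.
\item[(B2)] For $\mu\in\M^+(D)$, the measure $\mu'$ is the only $c_\alpha$-absolutely continuous member of $\M^+(D^c)$ whose potential equals $\kappa\mu$ n.e.\ on $D^c$ \cite[Corollaries~3.19, 3.20]{FZ1}.
\item[(B3)] If $D^c$ is not $\alpha$-thin at infinity,\footnote{This means that $\sum_j2^{j(\alpha-n)}c_\alpha(D^c\cap\{2^j\leqslant|x|<2^{j+1}\})=\infty$. The condition is used only through (B3).} then $\mu'(\Rn)=\mu(\Rn)$ for all bounded $\mu\in\M^+(D)$ \cite[Theorem~3.22]{FZ1}.
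\end{itemize}

If $\mu\in\E^+_\alpha$, then (B1) gives $\mu^F\in\E^+_\alpha(F)$ and
\begin{equation}\label{orth}
E_\alpha(\mu-\mu^F,\theta)=0\quad\text{for all }\theta\in\E_\alpha(F).
\end{equation}
By (B2), the map $\mu\mapsto\mu'$ is additive and positively homogeneous on $\M^+(D)$, so it extends linearly to $\M(D)$. Furthermore,
\begin{equation}\label{mono}
\mu_k\uparrow\mu\ \text{ in }\M^+(D)\quad\Longrightarrow\quad\mu_k'\uparrow\mu'.
\end{equation}
Indeed, by additivity the $\mu_k'$ increase to a measure ${}\leqslant\mu'$, and by monotone convergence this measure has the properties in (B2).

Let $\varepsilon_y$ be the unit mass at $y$. The \emph{$\alpha$-Green kernel} of $D$ is
\[g(x,y):=\kappa(x,y)-h(x,y),\quad\text{where }h(x,y):=\kappa\varepsilon_y'(x),\quad x,y\in D.\]
By (B1), $h$ is symmetric, $0\leqslant h\leqslant\kappa$, and $\varepsilon_y'(\Rn)\leqslant1$. The last bound shows that
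\begin{equation}\label{hbound}
h(x,y)\leqslant\operatorname{dist}(x,D^c)^{\alpha-n},
\end{equation}
and that the functions $h(\cdot,y)$, $y\in D$, are equicontinuous on compact subsets of $D$. By symmetry, $h$ is continuous on $D\times D$. Hence $g$ is nonnegative, symmetric and lower semicontinuous.

Define $g\mu$ and $E_g$ by putting $g$ in place of $\kappa$. Taking $\nu=\varepsilon_x$ in (B1) gives
\begin{equation}\label{pot}
g\mu=\kappa\mu-\kappa\mu'\ \text{ on }D\quad\text{for all }\mu\in\M^+(D),
\end{equation}
where $\kappa\mu'$ is finite on $D$ since $\mu'\in\M^+(D^c)$. Finally, let $\E_g:=\{\mu\in\M(D):E_g(|\mu|)<\infty\}$, and define $\E_g^+(B,1)$ and $c_g(B)$ for Borel $B\subset D$ as for the Riesz kernel.\footnote{The members of our $\M(D)$ are called \emph{extendible} in \cite{FZ2}. They include all bounded measures on $D$, so $c_g$ is the usual Green capacity.}

Fix nonempty open sets $D_k\uparrow D$, each relatively compact in $D$, and put $F_k:=\Rn\setminus D_k$.

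\begin{lemma}\label{nested}
For every $\sigma\in\E_\alpha^+$ we have $\|\sigma^{F_k}-\sigma'\|_\alpha\to0$.
\end{lemma}

\begin{proof}
Let $l\geqslant k$. By \eqref{orth}, $\sigma^{F_l}$ is orthogonal to both $\sigma-\sigma^{F_k}$ and $\sigma-\sigma^{F_l}$, hence to their difference. Therefore
\[\|\sigma^{F_k}-\sigma^{F_l}\|_\alpha^2=\|\sigma^{F_k}\|_\alpha^2-\|\sigma^{F_l}\|_\alpha^2,\]
so the norms decrease and the sequence is Cauchy. By (R2) it has a limit $\theta$ lying in every $\E^+_\alpha(F_k)$, and thus in $\E_\alpha^+(D^c)$. Both $\sigma-\theta$ and $\sigma-\sigma'$ are orthogonal to $\E_\alpha(D^c)$, which contains their difference. Hence $\theta=\sigma'$.
\end{proof}

\section{Green energy as a weak Riesz energy}

From now on $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(m)$. Introduce the linear maps
\[J\mu:=a\,\kappa_{\alpha/2}\mu\quad(\mu\in\M),\qquad T\mu:=J(\mu-\mu')\quad(\mu\in\M(D)).\]
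By (R1), $J$ is injective. So is $T$, because $\mu$ is the restriction of $\mu-\mu'$ to $D$. By (R1) and Fubini's theorem,
\begin{equation}\label{comp}
\langle J\mu,J\nu\rangle=E_\alpha(\mu,\nu)\quad\text{for all }\mu,\nu\in\E_\alpha.
\end{equation}

\begin{definition}[see {\cite[Definition~4.1]{FZ2}}]
The \emph{weak $\alpha$-Riesz energy} of $\mu\in\M$ is $\dot E_\alpha(\mu):=\|J\mu\|^2\in[0,\infty]$.\footnote{The constant $a$ is suppressed in \cite{FZ2}. It makes the weak and standard energies equal on $\E_\alpha$, rather than proportional.}
\end{definition}

\begin{theorem}\label{iso}
For all $\mu,\nu\in\E_g$ we have $T\mu,T\nu\in L^2(m)$ and
\begin{equation}\label{isoeq}
\langle T\mu,T\nu\rangle=E_g(\mu,\nu).
\end{equation}
In particular, $\dot E_\alpha(\mu-\mu')=E_g(\mu)$. If $\mu\in\E_g^+$, then $\mu|_{D_k}\in\E^+_\alpha$ for all $k$, so that $\mu$ is $c_\alpha$-absolutely continuous, and $T(\mu|_{D_k})\to T\mu$ in $L^2(m)$.
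\end{theorem}

\begin{proof}
For $\mu,\nu\in\E^+_\alpha(D)$, relations \eqref{comp}, \eqref{orth} and \eqref{pot} give in turn
\[\langle T\mu,T\nu\rangle=E_\alpha(\mu-\mu',\nu-\nu')=E_\alpha(\mu-\mu',\nu)=E_g(\mu,\nu).\]
Now let $\mu\in\E^+_g$. The bounded measures $\mu_k:=\mu|_{D_k}$ belong to $\E_\alpha^+(D)$ by \eqref{hbound}. By \eqref{mono} and monotone convergence, $T\mu_l=J\mu_l-J\mu_l'\to T\mu$ $m$-a.e. Fatou's lemma and the case just treated yield
\[\|T\mu-T\mu_k\|^2\leqslant\liminf_{l\to\infty}\|T(\mu_l-\mu_k)\|^2=\liminf_{l\to\infty}E_g(\mu_l-\mu_k)\leqslant E_g(\mu|_{D\setminus D_k}).\]
The right-hand side is finite and tends to $0$, since $g$ is $\mu\otimes\mu$-integrable. For $\mu,\nu\in\E_g^+$ we now obtain \eqref{isoeq} by writing it for $\mu|_{D_k}$ and $\nu|_{D_k}$ and letting $k\to\infty$. The signed case follows by bilinearity.
\end{proof}

\section{Generalized condensers}

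\subsection{Notions and the problem}
Let $\bA=(A_1,A_2)$, where $A_1$ is relatively closed in $D$ and $A_2=D^c$. As in \cite{FZ2}, both plates have positive capacity $c_\alpha$. \emph{Throughout this section, $A_2$ is assumed not to be $\alpha$-thin at infinity.}

Let $\M(\bA)$ consist of the $\mu\in\M$ with $\mu^+\in\M(A_1)$ and $\mu^-\in\M(A_2)$, and let $\M(\bA,\mathbf1)$ be the subclass where both $\mu^\pm$ are probability measures. Put
\[\Est:=\M(\bA,\mathbf1)\cap\E_\alpha,\qquad\Ewk:=\{\mu\in\M(\bA,\mathbf1):J\mu\in\mathcal C\},\]
where $\mathcal C$ is the closure of $J\Est$ in $L^2(m)$. Thus $\Ewk$ is the admissible class of \cite{FZ2}: it consists of those members of $\M(\bA,\mathbf1)$ that can be approximated from $\Est$ in the weak energy norm.

Let $w_\alpha(\bA)$ be the infimum of $E_\alpha$ over $\Est$, and $\dot w_\alpha(\bA)$ that of $\dot E_\alpha$ over $\Ewk$. Their reciprocals are the capacities $c_\alpha(\bA)$ and $\dot c_\alpha(\bA)$.

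\begin{problem}\label{prob}
Find $\dot\lambda_{\bA}\in\Ewk$ with $\dot E_\alpha(\dot\lambda_{\bA})=\dot w_\alpha(\bA)$.
\end{problem}

\begin{definition}
A \emph{condenser measure} is a $\mu\in\M(\bA)$ such that $\kappa\mu=1$ n.e.\ on $A_1$, $\kappa\mu=0$ n.e.\ on $A_2$, and $0\leqslant\kappa\mu\leqslant1$ n.e.\ on $\Rn$.
\end{definition}

Write $\mathcal P:=\E_g^+(A_1,1)$ and $\mathcal P_0:=\E^+_\alpha(A_1,1)$, so that $\varnothing\ne\mathcal P_0\subset\mathcal P$. A sequence $\{\nu_j\}\subset\mathcal P$ is \emph{minimizing} if $E_g(\nu_j)\to1/c_g(A_1)$. A minimizer of $E_g$ on $\mathcal P$ is a \emph{$g$-capacitary measure} on $A_1$.

\subsection{Auxiliary results}
The set $\mathcal C$ is nonempty, closed and convex. It therefore has a unique element $f$ of least norm, and with $w:=\|f\|^2$ we have
\begin{equation}\label{var}
\langle f,u\rangle\geqslant w\quad\text{and}\quad\|u-f\|^2\leqslant\|u\|^2-w\quad\text{for all }u\in\mathcal C.
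\end{equation}

\begin{lemma}\label{geom}
The following assertions hold.
\begin{itemize}
\item[\rm(a)] If $\nu\in\mathcal P_0$, then $\nu-\nu'\in\Est$. If $\nu\in\mathcal P$, then $\nu-\nu'\in\Ewk$, and so $T\nu\in\mathcal C$.
\item[\rm(b)] $w=w_\alpha(\bA)=\dot w_\alpha(\bA)=\inf_{\mathcal P_0}E_g=1/c_g(A_1)$.
\item[\rm(c)] A measure $\mu\in\Ewk$ solves Problem~\ref{prob} if and only if $J\mu=f$, and $\lambda\in\mathcal P$ is $g$-capacitary if and only if $T\lambda=f$. There is at most one measure of each kind. Every minimizing sequence satisfies $T\nu_j\to f$ in $L^2(m)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For $\nu\in\mathcal P$ we have $\nu-\nu'\in\M(\bA,\mathbf1)$ by (B3), and this settles the case $\nu\in\mathcal P_0$. In general, Theorem~\ref{iso} shows that the measures $\nu|_{D_k}/\nu(D_k)$, defined for large $k$, belong to $\mathcal P_0$ and that their images under $T$ tend to $T\nu$. Hence $T\nu\in\mathcal C$.

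(b) The first two equalities hold because $J\Est\subset J\Ewk\subset\mathcal C$ and the first of these sets is dense in the last. By (a) and \eqref{isoeq}, $w\leqslant\inf_{\mathcal P}E_g\leqslant\inf_{\mathcal P_0}E_g$. Conversely, let $\mu\in\Est$ and $\sigma:=\mu^+\in\mathcal P_0$. By \eqref{orth},
\[E_\alpha(\mu)=\|\sigma-\sigma'\|_\alpha^2+\|\sigma'-\mu^-\|_\alpha^2\geqslant\|T\sigma\|^2=E_g(\sigma),\]
whence $w\geqslant\inf_{\mathcal P_0}E_g$.

(c) This follows from (a), (b), \eqref{isoeq}, the second inequality in \eqref{var}, and the injectivity of $J$ and $T$.
\end{proof}

The next lemma is the central step.

\begin{lemma}\label{exist}
If $w>0$, then $f=T\lambda$ for some $\lambda\in\mathcal P$.
\end{lemma}

\begin{proof}
By Lemma~\ref{geom} there is a minimizing sequence $\{\sigma_j\}\subset\mathcal P_0$, and $T\sigma_j\to f$. Let $M^2:=\sup_jE_g(\sigma_j)<\infty$ and fix $\delta>0$. Choose $\sigma\in\mathcal P_0$ with $\|f-T\sigma\|<\delta$. By Lemma~\ref{nested} and \eqref{comp}, there is $k$ such that
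\[\|f-u\|<\delta,\quad\text{where }u:=J(\sigma-\sigma^{F_k}).\]
For any $j$, put $\tau:=\sigma_j|_{F_k}$. Since $D^c\subset F_k$, we have $\tau-\tau'\in\E_\alpha(F_k)$, and so $\langle u,T\tau\rangle=0$ by \eqref{orth}. Unless $\tau=0$, the measure $\tau/\sigma_j(F_k)$ lies in $\mathcal P_0$, and \eqref{var} applies to its image under $T$. In either case,
\begin{equation}\label{tight}
w\,\sigma_j(F_k)\leqslant\langle f,T\tau\rangle=\langle f-u,T\tau\rangle\leqslant\delta E_g(\tau)^{1/2}\leqslant\delta M,
\end{equation}
where the last step uses $g\geqslant0$ and $\tau\leqslant\sigma_j$. As $k$ does not depend on $j$, the sequence $\{\sigma_j\}$ is tight on $D$.

By tightness, a subsequence converges weakly to a probability measure $\lambda$ on $D$. It is concentrated on $A_1$, since $A_1$ is relatively closed. As $g$ is nonnegative and lower semicontinuous, $E_g(\lambda)\leqslant\lim_jE_g(\sigma_j)=w$. Thus $\lambda\in\mathcal P$ is $g$-capacitary, and $T\lambda=f$.
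\end{proof}

\subsection{Main results}

\begin{theorem}[Fuglede and Zorii {\cite[Theorem~6.12]{FZ2}}]\label{main}
Let $\bA$ be a generalized condenser whose plate $A_2$ is not $\alpha$-thin at infinity. The following are equivalent:
\begin{itemize}
\item[\rm(i)] Problem~\ref{prob} has a solution $\dot\lambda_{\bA}$.
\item[\rm(ii)] There is a bounded $c_\alpha$-absolutely continuous condenser measure $\mu_{\bA}$.
\item[\rm(iii)] $c_g(A_1)<\infty$.
\end{itemize}
Suppose that they hold. Then $\dot\lambda_{\bA}$ and $\mu_{\bA}$ are unique, $A_1$ has a unique $g$-capacitary measure $\lambda$, and
\begin{gather}
\dot\lambda_{\bA}=\lambda-\lambda',\qquad\mu_{\bA}=c_g(A_1)\,\dot\lambda_{\bA},\label{repr}\\
\dot E_\alpha(\mu_{\bA})=c_g(A_1)=c_\alpha(\bA)=\dot c_\alpha(\bA)<\infty.\label{caps}
\end{gather}
Moreover:
\begin{itemize}
\item[\rm(a$'$)] For every minimizing sequence $\{\nu_j\}\subset\mathcal P$, the measures $\nu_j-\nu_j'$ tend to $\dot\lambda_{\bA}$ in the weak energy norm.
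\item[\rm(b$'$)] Some minimizing sequence $\{\tilde\nu_j\}$ satisfies $\tilde\nu_j-\tilde\nu_j'\in\Est$ for all $j$, and $\tilde\nu_j\to\lambda$, $\tilde\nu_j'\to\lambda'$, $\tilde\nu_j-\tilde\nu_j'\to\dot\lambda_{\bA}$ vaguely on $\Rn$.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma~\ref{geom}(b), assertion (iii) means that $w>0$.

(i)$\Rightarrow$(iii). Since $\dot\lambda_{\bA}\ne0$ and $J$ is injective, $w=\|J\dot\lambda_{\bA}\|^2>0$.

(iii)$\Rightarrow$(ii). Take $\lambda$ from Lemma~\ref{exist}. By \eqref{isoeq} and \eqref{var},
\[\int g\lambda\,d\nu=\langle f,T\nu\rangle\geqslant w\quad\text{for all }\nu\in\mathcal P_0.\]
No member of $\mathcal P_0$ can therefore be concentrated on the Borel set $A_1\cap\{g\lambda<w\}$. So $g\lambda\geqslant w$ n.e.\ on $A_1$. This also holds $\lambda$-a.e., because $\lambda$ is $c_\alpha$-absolutely continuous by Theorem~\ref{iso}. Since $\int g\lambda\,d\lambda=w$, we get $g\lambda=w$ $\lambda$-a.e., and \eqref{pot} gives
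\[\kappa(\lambda|_{D_k})\leqslant\kappa\lambda=\kappa\lambda'+w\quad\lambda\text{-a.e.}\]
Apply (R3) to $\lambda|_{D_k}\in\E_\alpha^+$ and let $k\to\infty$. Together with (B1), this yields
\[\kappa\lambda'\leqslant\kappa\lambda\leqslant\kappa\lambda'+w\quad\text{on }\Rn.\]
The first inequality is an equality n.e.\ on $A_2$, by (B1). The second is an equality n.e.\ on $A_1$, where $g\lambda\geqslant w$ n.e. Hence $(\lambda-\lambda')/w$ is a condenser measure. It is bounded and $c_\alpha$-absolutely continuous, since $\lambda$ and $\lambda'$ are.

(ii)$\Rightarrow$(i). Let $\mu$ be any measure as in (ii). By (B2), $\mu^-=(\mu^+)'$, so \eqref{pot} gives $g\mu^+=1$ n.e.\ on $A_1$. The mass $q:=\mu^+(A_1)$ is finite, and it is nonzero because $c_\alpha(A_1)>0$. Put $\lambda:=\mu^+/q$. This measure and all members of $\mathcal P$ are $c_\alpha$-absolutely continuous, so we may integrate the equality $g\lambda=1/q$ against them. We obtain first $E_g(\lambda)=1/q$, so that $\lambda\in\mathcal P$, and then
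\[1/q=\langle T\lambda,T\nu\rangle\leqslant q^{-1/2}E_g(\nu)^{1/2}\quad\text{for all }\nu\in\mathcal P.\]
Thus $\lambda$ is $g$-capacitary and $w=1/q$. By Lemma~\ref{geom}, $w\mu=\lambda-\lambda'$ solves Problem~\ref{prob}.

Now assume (i)--(iii). By Lemma~\ref{geom}(c), $\dot\lambda_{\bA}$ and $\lambda$ are unique. The preceding paragraph then proves \eqref{repr} and the uniqueness of $\mu_{\bA}$. Next, $\dot E_\alpha(\mu_{\bA})=\|f\|^2/w^2=1/w$, so \eqref{caps} follows from Lemma~\ref{geom}(b). Assertion (a$'$) is the convergence $T\nu_j\to f$ in Lemma~\ref{geom}(c).

For (b$'$), take $\tilde\nu_j:=\lambda|_{D_j}/\lambda(D_j)$, omitting the finitely many $j$ with $\lambda(D_j)=0$. By Theorem~\ref{iso} this is a minimizing sequence in $\mathcal P_0$, and so $\tilde\nu_j-\tilde\nu_j'\in\Est$. The vague convergence follows from $\lambda(D_j)\to1$, $\lambda|_{D_j}\uparrow\lambda$ and \eqref{mono}.
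\end{proof}

We conclude with the case of separated plates. Here we use one more classical fact \cite[Lemma~5.5]{L}: if $F$ is closed and $c_\alpha(F)<\infty$, then $\sum_jc_\alpha(F\cap\{2^j\leqslant|x|<2^{j+1}\})<\infty$. By countable subadditivity, this implies
\begin{equation}\label{tail}
c_\alpha(F\cap\{|x|>r\})\to0\quad\text{as }r\to\infty.
\end{equation}

\begin{theorem}[Fuglede and Zorii {\cite[Theorem~6.13]{FZ2}}]\label{sep}
Suppose in addition that $d:=\operatorname{dist}(A_1,A_2)>0$. Then {\rm(i)--(iii)} are also equivalent to each of the following:
\begin{itemize}
\item[\rm(iv)] $E_\alpha$ attains its infimum on $\Est$.
\item[\rm(v)] $c_\alpha(A_1)<\infty$.
\end{itemize}
In that case $\dot\lambda_{\bA},\mu_{\bA}\in\E_\alpha$, and $\dot\lambda_{\bA}$ is the only minimizer in {\rm(iv)}. Every sequence $\{\mu_j\}\subset\Est$ with $E_\alpha(\mu_j)\to w_\alpha(\bA)$ tends to $\dot\lambda_{\bA}$ both in the norm $\|\cdot\|_\alpha$ and vaguely.
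\end{theorem}

\begin{proof}
By \eqref{hbound}, $E_g\leqslant E_\alpha\leqslant E_g+d^{\alpha-n}$ on $\mathcal P$, so $\mathcal P=\mathcal P_0$. Hence (iii) implies (v). It also implies $\dot\lambda_{\bA}=\lambda-\lambda'\in\Est$, which gives (iv) and $\mu_{\bA}\in\E_\alpha$. By Lemma~\ref{geom}(b), any minimizer in (iv) solves Problem~\ref{prob}. So (iv) implies (i), and the minimizer is unique.

Assume (v), and let $\{\sigma_j\}\subset\mathcal P_0$ be minimizing. The energies $E_\alpha(\sigma_j)$ are bounded, and the definition of capacity gives $\sigma_j(B)^2\leqslant c_\alpha(B)E_\alpha(\sigma_j)$ for Borel $B\subset A_1$. Since $d>0$, the sets $A_1\cap\{|x|\leqslant r\}$ are compact in $D$. Thus $\{\sigma_j\}$ is tight on $D$, by \eqref{tail}. The last paragraph of the proof of Lemma~\ref{exist} now provides $\lambda\in\mathcal P$ with $T\lambda=f$, and (i) follows.

Finally, $J\mu_j\to f$ by \eqref{var}, which is the asserted norm convergence. As $|\mu_j|(\Rn)=2$, every subsequence of $\{\mu_j\}$ has a further subsequence converging to a bounded measure $\mu$ against all continuous functions vanishing at infinity. For continuous $\varphi$ of compact support, $J(\varphi m)$ is such a function. Fubini's theorem then gives
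\[\int\varphi\,J\mu\,dm=\lim_j\int\varphi\,J\mu_j\,dm=\int\varphi f\,dm.\]
Hence $J\mu=f$, that is, $\mu=\dot\lambda_{\bA}$. This proves the vague convergence.
\end{proof}

\end{document}
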